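\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
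\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The Gras Conjecture for Ray Class Groups]{Circular Units and the Gras Conjecture for Ray Class Groups at Every Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a real abelian field with Galois group $G$. T.~All compared, character by character, the $p$-part of the ray class group modulo $d$ with the index of Schmidt's $d$-cyclotomic units. He assumed that $p$ is odd, does not divide $|G|$, and has ramification index less than $p-1$. We remove the three assumptions. For $p$ dividing $|G|$ an explicit lattice index appears. It equals $1$ when, for instance, the Sylow $p$-subgroup of $G$ is cyclic or every ramified prime divides $d$. We then prove a refinement over $\Z[G]$: the cofactors of any presentation of the Selmer module of modulus $d$ span an explicit group of $d$-cyclotomic numbers. This gives the first Fitting ideal of that module modulo the norm element, and wildly ramified primes may divide $d$ to any power. The $2$-part of the refinement requires a local condition when $d$ and the conductor are both even, and we show that it can fail otherwise.
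\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k\ne\Q$ is a real abelian field of conductor $m$, with Galois group $G$, ring of integers $\oo$ and unit group $E$, and $d$ is a natural number with radical $\bar d$. Choose primitive roots of unity subject to $\zeta_{nt}^t=\zeta_n$, and put $k^n=k\cap\Q(\zeta_n)$. The $d$-cyclotomic numbers of Sinnott \cite{Sinnott} ($d=1$) and Schmidt \cite{Schmidt} form the $G$-module $D(d)$ generated by the totally positive numbers
\[
\delta_{n,d}=N^{\Q(\zeta_n)}_{k^n}\prod_{t\mid\bar d}(1-\zeta_n^t)^{\mu(t)d/t}\qquad(n\nmid\bar d).
\]
Write $E_d$ for the units congruent to $1$ modulo $d$ and $E_d^+$ for the totally positive ones among them. Put $C_d=E_d\cap D(d)\subseteq E_d^+$. The ray class groups modulo $d$ in the wide and narrow sense are $\Cl(d)$ and $\Cl^+(d)$.

Given a prime $p$, write $G=P\times\Delta$ with $P$ the Sylow $p$-subgroup. The letter $\rho$ always denotes a \emph{non-trivial} irreducible character of $\Delta$ over $\Q_p$, with idempotent $\epsilon_\rho$, and $M_\rho=\epsilon_\rho M$ for a $\Z_p[G]$-module $M$. Our starting point is the following refinement of the index formulas of Sinnott and Schmidt.

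\begin{thm}[All \cite{All}]\label{all}
Suppose that $p$ is odd, that $p\nmid|G|$, and that the ramification index of $p$ in $k$ is less than $p-1$. Then $|\Syl_p(E_d/C_d)_\rho|=|\Syl_p(\Cl(d))_\rho|$.
\end{thm}

For $d=1$ this equality is the conjecture of Gras \cite{Gras}, which is a consequence of the main conjecture \cite{Greenberg,MW,Greither}. Still for $d=1$, versions with $p\mid|G|$ are due to Kuz'min \cite{Kuzmin} and to Belliard and Nguyen Quang Do \cite{BN}.

Our first theorem places no condition on $k$, $d$ or $p$. Regard $\chi\in\widehat G$ as a primitive Dirichlet character of conductor $f_\chi$. For $n\ge1$ define $\beta_{n,d}\in\Q[G]$ by $\chi(\beta_{n,d})=0$ if $f_\chi\nmid n$, and otherwise by
\[
\chi(\beta_{n,d})=[k:k^n]\,\mu(h)\overline\chi(h)\prod_{\ell\mid n,\ \ell\nmid d}\big(1-\overline\chi(\ell)\big),
\]
where $h$ is the part of $n/f_\chi$ composed of primes dividing $d$. Let $\UU(d)$ be the $\Z_p[G]$-span of the $\beta_{n,d}$, and consider the generalized lattice index
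\[
c_\rho(d)=\big(\Z_p[G]_\rho:\UU(d)_\rho\big).
\]
For $d=1$ this is the $\rho$-part of Sinnott's index. Let $I_\ell\subseteq G$ be the inertia group of a prime $\ell$.

\begin{thm}\label{orders}
For all $k$, $d$, $p$ and $\rho$,
\[
|\Syl_p(E_d^+/C_d)_\rho|=c_\rho(d)\cdot|\Syl_p(\Cl^+(d))_\rho|.
\]
The number $c_\rho(d)$ is an integer. It equals $1$ in each of the following cases.
\begin{enumerate}
\item[(a)] $P$ is cyclic. This includes the case $p\nmid|G|$.
\item[(b)] The product of the groups $\Syl_p(I_\ell)$, over the primes $\ell$ with $\ell=p$ or $\ell\nmid d$, is direct. This includes the case that every ramified prime $\ell\neq p$ divides $d$, and the case $k=\Q(\zeta_m)^+$ with $p$ odd.
\end{enumerate}
\end{thm}

For odd $p$ the plus signs may be deleted. For $p=2$, deleting them multiplies the constant by $|\F_2[G]_\rho|$. Remark \ref{exindex} gives a field with $c_\rho(d)>1$.

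When $p\mid|G|$, orders say little about the action of $P$, and Theorem \ref{orders} does not see characters of $p$-power order. One would like an identity over $\Z[G]$. The obvious guess is that the ray class group and the dual of $E_d^+/C_d$ have the same Fitting ideal, but this is false even when $c_\rho(d)=1$ (Remark \ref{exwild}). A correct statement is obtained by joining units and ray classes in one module. Let $I(d)$ be the group of ideals prime to $d$, and $k_d^+$ the group of totally positive numbers congruent to $1$ modulo $d$. Following Burns, Kurihara and Sano \cite{BKS}, put
\[
\Sel_d=\coker\big(\Hom_G(I(d),\Z[G])\to\Hom_G(k_d^+,\Z[G])\big).
\]
We let $G$ act on all duals by $(\sigma f)(x)=f(\sigma x)$. With $\vee$ denoting the Pontryagin dual, there is an exact sequence
\[
0\to\Cl^+(d)^\vee\to\Sel_d\to\Hom_G(E_d^+,\Z[G])\to0 .
\]
Let $e_G$ be the idempotent of the trivial character. Take a surjection $\Z[G]^N\to\Sel_d$ and elements $a_1,\dots,a_{N-1}$ of its kernel. For reasons of rank, the map
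\[
x\mapsto(1-e_G)\det(x,a_1,\dots,a_{N-1})
\]
factors through $\Sel_d$. It is therefore evaluation at a unique element of $\Q\otimes E$, which we call a \emph{cofactor}. The $\Z[G]$-span $\Cof_d$ of the cofactors is independent of the surjection. We show that it consists of cyclotomic numbers.

Put $I_{\ell,0}=I_\ell$, and for $a\ge1$ let $I_{\ell,a}$ be the image in $G$ of $1+\ell^a\Z_\ell\subset\widehat\Z^\times$. Then $\Gal(k/k^n)$ is the product of the groups $I_{\ell,v_\ell(n)}$, so
\[
j(n)=[k:k^n]^{-1}\prod_\ell|I_{\ell,v_\ell(n)}|
\]
is an integer whose prime factors divide $|G|$. In additive notation, let
\[
\gamma_{n,d}=j(n)(1-e_G)\,\delta_{n,d}\in\Q\otimes E .
\]
Call $n$ \emph{admissible at $\ell$} if either $\ell\nmid d$ and $\ell\mid n$, or else $\ell\mid d$, $\ell^2\mid n$ and $I_{\ell,v_\ell(d)}=I_{\ell,1}$. Call $n$ \emph{admissible} if it is so at some prime. For squarefree $d$ this just means $n\nmid d$.

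\begin{thm}\label{cofactors}
Assume that
\begin{equation}\tag{$*$}
\text{if $d$ and $m$ are both even, then $4\mid d$ and $I_2$ is cyclic.}
\end{equation}
Then $\Cof_d$ is the $\Z[G]$-span of the $\gamma_{n,d}$ with $n$ admissible. Consequently
\[
(1-e_G)\Fitt^1_{\Z[G]}(\Sel_d)=\big\langle\alpha(\gamma_{n,d}):\alpha\in\Hom_G(E_d^+,\Z[G]),\ n\text{ admissible}\big\rangle .
\]
Without $(*)$, both equalities hold after inverting $2$.
\end{thm}

If $p\nmid|G|$, the $\rho$-part of $\Cof_d\otimes\Z_p$ is that of $\Fitt^0(\Cl^+(d))\cdot E_d^+\otimes\Z_p$, and we recover the ray class Gras conjecture. In general the theorem covers all non-trivial characters of $G$ at once, including those of $p$-power order. Condition $(*)$ cannot simply be omitted (Remark \ref{exdyadic}). When it fails, Proposition \ref{product} still expresses the $2$-part of $\Cof_d$ through local lattices, but we do not evaluate the lattice at $2$ in general.

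In the tame case the obvious guess turns out to be right.

\begin{corollary}\label{tame}
Suppose that $p\nmid|I_p|$ and that $d$ is divisible by every prime $\ell$ with $p\mid|I_\ell|$. Then
\[
\Syl_p(E_d^+/C_d)_\rho^\vee\simeq\Z_p[G]_\rho\big/\Fitt^0\big(\Syl_p(\Cl^+(d))_\rho\big).
\]
\end{corollary}

The closest earlier results on Fitting ideals are as follows. Cornacchia and Greither \cite{CG} treated class groups of fields of prime power conductor. Burns, Kurihara and Sano \cite{BKS} computed Fitting ideals of Selmer modules in which the ramified primes are inverted and the modulus is squarefree and prime to $m$. This yields the Fitting ideals of the corresponding ray class groups at those $\rho$ that are non-trivial on the decomposition group of every ramified prime. In Theorem \ref{cofactors} no prime is inverted, and there is no such condition on the modulus or on $\rho$. It may be viewed as an analogue for real fields of Kurihara's conjecture on minus parts, proved by Dasgupta and Kakde \cite{DK}.

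Like All, we compare $p$-adic logarithms of cyclotomic numbers with a module of Sinnott's type. The observation that handles wild moduli is that, for $m\mid d$, this module is the ring $\oo$ itself, in Leopoldt's description by Gauss periods. The global input is the main conjecture. At primes not dividing $d$ we use local modules of Ritter and Weiss \cite{RW1}, as was done for minus parts in \cite{Greither2,DK,AK}.

\section{Preliminaries}

Fix a prime $p$ and an embedding $\overline\Q\subset\overline\Q_p$. Let
\begin{align*}
S&=\text{the set of primes dividing $pmd$},\\
\Sigma&=\text{the set of primes in $S$ not dividing $d$},\\
R&=\Z_p[G],\text{ with augmentation ideal }\II,\\
k_p&=k\otimes\Q_p,\qquad\oo_p=\oo\otimes\Z_p .
\end{align*}
Write $M^*=\Hom_R(M,R)$. A \emph{lattice} is a finitely generated $R$-module without $\Z_p$-torsion. A lattice $W$ is reflexive, satisfies $\Ext^i_R(W,R)=0$ for $i>0$, and is projective if it has finite projective dimension.

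For $H\le G$ let $s(H)$ be the sum of its elements. Put $e_{\ell,a}=s(I_{\ell,a})/|I_{\ell,a}|$ and $e_\ell=e_{\ell,0}$, and let $\sigma_\ell$ be a Frobenius element at $\ell$. We use the elements
\[
\lambda_\ell=1-\sigma_\ell^{-1}e_\ell,\qquad
\pi_\ell=1-\ell^{-1}\sigma_\ell e_\ell,\qquad
t_\ell=1-e_\ell-\sigma_\ell^{-1}e_\ell .
\]
Every $\chi(t_\ell)$ is a root of unity. The idempotents $\varepsilon_{\ell,1}=e_{\ell,1}$ and $\varepsilon_{\ell,a}=e_{\ell,a}-e_{\ell,a-1}$ $(a\ge2)$ are orthogonal with sum $1$. They lie in $R$ if $\ell\ne p$. Finally, define $\theta\in(1-e_G)\Q_p[G]$ by
\[
\chi(\theta)=L_p(1,\chi)\prod_{\ell\in S,\ \ell\ne p}\chi(\pi_\ell)\qquad(\chi\ne1).
\]

For a natural number $M$ with prime factors in $S$, let $V_\ell(M)$ be the pro-$p$ completion of the group of units of $\oo\otimes\Z_\ell$ congruent to $1$ modulo $M$, and let $V(M)=\bigoplus_{\ell\in S}V_\ell(M)$. We omit $M$ when $M=d$. Let $\XX$ be the Galois group of the maximal abelian pro-$p$ extension of $k$ unramified outside $S\cup\{\infty\}$. Leopoldt's conjecture holds for abelian fields \cite{Brumer}, so class field theory gives an exact sequence
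\begin{equation}\label{cft}
0\to E_d^+\otimes\Z_p\to V\to\XX\to\Syl_p(\Cl^+(d))\to0 .
\end{equation}
Using the $p$-adic logarithm, we identify $\Q_p\otimes V$ with $k_p$ and $\Q_p\otimes E$ with $(1-e_G)k_p$.

Let $\GG$ be either the absolute Galois group of some $\Q_\ell$, or the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. Let $L$ be an abelian subextension, real in the global case, whose group $\Gamma=\GG/\GG_L$ is the product of a finite group and some $\Z_p^i$. Put $\Lambda=\Z_p[[\Gamma]]$, and let $Y_L$ be the module of $\GG_L$-coinvariants of the augmentation ideal $I(\GG)$ of $\Z_p[[\GG]]$. Write $y_g\in Y_L$ for the class of $g-1$. Homomorphisms from $Y_L$ to a compact $\Lambda$-module correspond to continuous crossed homomorphisms on $\GG$. There is an exact sequence \cite[\S5.6]{NSW}
\begin{equation}\label{translation}
0\to\GG_L^{ab}(p)\to Y_L\xrightarrow{\ \partial\ }\Lambda\to\Z_p\to0,\qquad\partial y_g=g-1 .
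\end{equation}

If a module has a resolution $0\to\Lambda^h\xrightarrow{A}\Lambda^{h+r}\to Y\to0$, a \emph{volume form} on $Y$ is a unit multiple of the alternating form $(y_1,\dots,y_r)\mapsto\det(A,\tilde y_1,\dots,\tilde y_r)$, the $\tilde y_i$ being lifts.

\begin{lemma}\label{resolution}
The module $Y_L$ has such a resolution, with $r=2$ over $\Q_p$ and $r=1$ otherwise. It specializes to a resolution at every finite layer of $L$.
\end{lemma}

\begin{proof}
At a finite layer, \eqref{translation} and class field theory show that $\Q_p\otimes Y$ is free of rank $r$ over the group algebra. Let $\Gamma_p$ be the pro-$p$ part of $\Gamma$ and $\GG'$ its preimage in $\GG$. Then $H_1(\Gamma_p,Y_L)$ is a quotient of $H_1(\GG',I(\GG))=H_2(\GG',\Z_p)$. The last group vanishes, by Tate duality in the local case and by Leopoldt's conjecture in the global case \cite[\S10.3]{NSW}. So the kernel of a surjection $\Lambda^{h+r}\to Y_L$ has $\Gamma_p$-coinvariants free of rank $h$ over $\Z_p[\Gamma/\Gamma_p]$. By Nakayama's lemma it has $h$ generators. Comparing ranks, we see that the resulting map $\Lambda^h\to\Lambda^{h+r}$ is injective at each finite layer, and hence injective.
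\end{proof}

The ring $\Lambda$ is Cohen--Macaulay. So an element of its total quotient ring that is a unit at every prime of height one lies in $\Lambda^\times$.

From now on $Y$ denotes the global module $Y_k$, an extension of $\II$ by $\XX$. The next statement is the equivariant main conjecture \cite{RW2,Taleb} at finite level. We recall how it follows from the classical one.

\begin{proposition}\label{emc}
There is a volume form $\omega$ on $Y$ with $(1-e_G)\omega=\theta\partial$. In particular $\Fitt^0(\XX_\rho)=\theta R_\rho$ and $|\XX_\rho|=(R_\rho:\theta R_\rho)$.
\end{proposition}

\begin{proof}
Let $L$ be the cyclotomic $\Z_p$-extension of $k$. The module $X=\GG_L^{ab}(p)$ is $\Lambda$-torsion. Let $z$ be the Kubota--Leopoldt pseudo-measure on $\Gamma$ with the Euler factors in $S$ removed, so that $\chi(z)=\chi(\theta)$ for $1\ne\chi\in\widehat G$. For a prime $\fq$ of $\Lambda$ of height one we use two known facts.
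\begin{itemize}
\item If $p\notin\fq$, then $\Lambda_\fq$ is a discrete valuation ring, and the valuation of $z$ is the length of $X_\fq$ minus that of $(\Z_p)_\fq$. This is the main conjecture \cite{MW,Wiles,Greither}.
\item If $p\in\fq$, then $z\in2\Lambda_\fq^\times$ and $X_\fq\simeq\Lambda_\fq/2\Lambda_\fq$. This is the vanishing of the $\mu$-invariants \cite{FW}. For $p=2$ the real places generate a submodule $\Lambda/2\Lambda$ of $X$, and it is the quotient that is finitely generated over $\Z_2$.
\end{itemize}
In both cases $(\partial Y_L)_\fq$ is free, so $(Y_L)_\fq=X_\fq\oplus\Lambda_\fq y$ for some $y$. For a volume form $\omega_L$, the element $\omega_L(y)$ generates $\Fitt^0(X_\fq)=(z\,\partial y)$. Hence the ratio of $\omega_L$ to $z\partial$ is a unit of $\Lambda$. Rescale and specialize to $k$. For the last assertion take $y\in Y_\rho$ with $\partial y=\epsilon_\rho$. Then $\XX_\rho\simeq Y_\rho/R_\rho y$ has a square presentation with determinant $\epsilon_\rho\theta$.
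\end{proof}

\section{The Ray Class Gras Conjecture at Every Prime}

\subsection{Logarithms and Gauss Periods}

An element $x\in k_p$ is determined by its resolvents $(x|\chi)=\sum_{\sigma\in G}\overline\chi(\sigma)\sigma(x)\in\overline\Q_p$, and $(\alpha x|\chi)=\chi(\alpha)(x|\chi)$ for $\alpha\in\Q_p[G]$. We use the same notation for other abelian extensions of $\Q$ or $\Q_p$. Let $\fg\in k$ be the element whose resolvents are the Gauss sums
\[
(\fg|\chi)=\sum_{a\bmod f_\chi}\overline\chi(a)\zeta_{f_\chi}^a .
\]
It is a basis of $k$ over $\Q[G]$. Put $x_{\ell,0}=e_\ell$, and for $a\ge1$ put
\[
x_{\ell,a}=\begin{cases}e_{\ell,a}\lambda_\ell&\text{if }\ell\nmid d,\\ \varepsilon_{\ell,a}t_\ell&\text{if }\ell\mid d.\end{cases}
\]
Comparing character values gives
\begin{equation}\label{beta}
\beta_{n,d}=[k:k^n]\prod_\ell x_{\ell,v_\ell(n)} .
\end{equation}

\begin{proposition}\label{logs}
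For $n\nmid\bar d$ we have
\[
(1-e_G)\log_p\delta_{n,d}=-d\,\theta\prod_{\ell\in\Sigma}\pi_\ell^{-1}\cdot\beta_{n,d}\,\fg .
\]
Moreover $\oo_p=\UU(M)\fg$ for every multiple $M$ of $m$.
\end{proposition}

\begin{proof}
Let $\chi\ne1$ have conductor $f$. Put $B(n)=0$ if $f\nmid n$. Otherwise put
\[
B(n)=\sum_{a\in(\Z/n)^\times}\overline\chi(a)\log_p(1-\zeta_n^a)=B(f)\prod_{\ell\mid n}\big(1-\overline\chi(\ell)\big),
\]
where the second equality is the distribution relation. If $f\nmid n$, both sides of the asserted formula have resolvent zero. If $f\mid n$ then, with $t'=(t,n)$,
\[
(\log_p\delta_{n,d}|\chi)=d\,[k:k^n]\sum_{t\mid\bar d}\frac{\mu(t)}{t}\,\chi(t/t')\frac{\varphi(n)}{\varphi(n/t')}B(n/t').
\]
The sum is $B(f)$ times a product of local factors. Let $a=v_\ell(n)$ and $c=v_\ell(f)$. The factor at $\ell\nmid d$ is $\chi(x_{\ell,a})$. The factor at $\ell\mid d$ is
\[
\begin{cases}
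1-\chi(\ell)/\ell&\text{if }a=0,\\
1&\text{if }a=c\ge1,\\
1-\overline\chi(\ell)-(\ell-1)/\ell&\text{if }a=1,\ c=0,\\
0&\text{if }a>c,\ a\ge2,
\end{cases}
\]
which is $\chi(\pi_\ell x_{\ell,a})$ in every case. Leopoldt's formula for $L_p(1,\chi)$ \cite[Theorem 5.18]{Washington} reads $\chi(\theta)(\fg|\chi)=-B(f)\prod_{\ell\in S}\chi(\pi_\ell)$. The first assertion follows.

If every prime factor of $n$ divides $M$, the formula for imprimitive Gauss sums gives $\beta_{n,M}\fg=\Tr^{\Q(\zeta_n)}_{k^n}\zeta_n$. These $\beta_{n,M}$ generate $\UU(M)$, because primes not dividing $M$ are unramified and contribute factors in $R$ to \eqref{beta}. By Leopoldt's theorem \cite{Leopoldt,Lettl}, the periods $\Tr^{\Q(\zeta_n)}_{k^n}\zeta_n$ with $n\mid m$ generate $\oo$ over $\Z[G]$.
\end{proof}

\begin{corollary}\label{Cd}
We have $D(d)^{\sigma-1}\subseteq C_d$ for all $\sigma\in G$, and
\[
\log_p(C_d\otimes\Z_p)_\rho=d\,\theta\prod_{\ell\in\Sigma}\pi_\ell^{-1}\cdot\UU(d)_\rho\,\fg .
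\]
\end{corollary}

\begin{proof}
Let $n\nmid\bar d$ and let $q\nmid nmd$ be prime. Then $\delta_{nq,d}=\delta_{n,d}^{1-\sigma_q^{-1}}$. For $t\mid\bar d$ the order of $\zeta_{nq}^t$ has at least two prime factors, so $1-\zeta_{nq}^t$ is a unit. If $\zeta$ is a root of unity and $1-\zeta^\ell$ is a unit, then $(1-\zeta)^\ell/(1-\zeta^\ell)\equiv1\bmod\ell$, so its $\ell^{a-1}$-th power is $1$ modulo $\ell^a$. Pairing $t$ with $t\ell$, as in \cite{All}, we get $\delta_{nq,d}\in E_d$. Every element of $G$ is some $\sigma_q$, so the first claim holds.

As $\II_\rho=R_\rho$, the modules $C_d\otimes\Z_p$ and $D(d)\otimes\Z_p$ have the same $\rho$-part. Likewise the relation $\beta_{nq,d}=(1-\sigma_q^{-1})\beta_{n,d}$, valid for all $n$, shows that the $n\mid\bar d$ are not needed to generate $\UU(d)_\rho$. Now apply Proposition \ref{logs}.
\end{proof}

\subsection{The Module $\UU(d)$}

For a set $J$ of primes let $I_J=\prod_{\ell\in J}I_\ell$. For $T\subseteq\Sigma$ and $H\le G$ put
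\[
U_T(H)=\sum_{J\subseteq T}R\,s(HI_J)\prod_{\ell\in T\smallsetminus J}\lambda_\ell .
\]

\begin{lemma}\label{structure}
Let $t=\prod_{\ell\mid d}t_\ell$. Then $\UU(d)=t\,U_\Sigma(1)$ if $p\nmid d$, and
\[
\UU(d)=t\bigoplus_{a\ge1}\varepsilon_{p,a}U_\Sigma(I_{p,a})\qquad\text{if }p\mid d .
\]
\end{lemma}

\begin{proof}
Let $G_n=\Gal(k/k^n)$. By \eqref{beta} and the identity $e_\ell=-\sigma_\ell e_\ell t_\ell$, the element $\beta_{n,d}$ is a unit multiple of
\[
t\,s(G_n)\prod_{\ell\mid n,\ \ell\nmid d}\lambda_\ell\prod_{\ell\mid(n,d)}\varepsilon_{\ell,v_\ell(n)} .
\]
If $n\mid n'$ then $s(G_{n'})$ divides $s(G_n)$. So it is enough to take those $n$ with prime factors in $S$ such that $\bar d\mid n$ and $v_\ell(n)$ is zero or large for each $\ell\in\Sigma$. Let $\ell\mid d$ with $\ell\ne p$. As $I_{\ell,1}$ is an $\ell$-group, deleting the factor $I_{\ell,v_\ell(n)}$ from $G_n$ changes the displayed element by a $p$-adic unit. The $\varepsilon_{\ell,a}$ lie in $R$ and have sum $1$, so they may then be deleted as well. What remains is the stated module.
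\end{proof}

The next proof adapts Sinnott's induction \cite[\S5]{Sinnott}.

\begin{proposition}\label{index}
The index $c_\rho(d)$ is an integer, and it is $1$ in cases \textup{(a)} and \textup{(b)} of Theorem \ref{orders}.
\end{proposition}

\begin{proof}
Multiplication by $t$ does not affect the index. We pass from $T=\emptyset$ to $T=\Sigma$ one prime at a time. For $T=\emptyset$ the index is $1$. This is clear if $p\nmid d$. If $p\mid d$, filter by the invariants under the groups $I_{p,a}$. Since $R^{I_{p,a}}=s(I_{p,a})R$, the lattices $R$ and $\bigoplus_a\varepsilon_{p,a}s(I_{p,a})R$ have the same graded pieces.

Let $(\epsilon,H)$ be $(\epsilon_\rho,1)$ if $p\nmid d$, and one of the pairs $(\epsilon_\rho\varepsilon_{p,a},I_{p,a})$ if $p\mid d$. For $\ell\in\Sigma\smallsetminus T$ put
\[
M=\epsilon U_T(H),\quad M_0=\epsilon U_T(HI_\ell),\quad M'=\epsilon U_{T\cup\{\ell\}}(H)=M_0+\lambda_\ell M .
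\]
Then $s(I_\ell)M\subseteq M_0\subseteq M^{I_\ell}$, and
\[
(1-e_\ell)M'=(1-e_\ell)M,\qquad(M')^{I_\ell}=M_0+(1-\sigma_\ell^{-1})M^{I_\ell}.
\]
So $(M:M')=[M^{I_\ell}:(M')^{I_\ell}]$ is an integer, and it is $1$ if $M_0=M^{I_\ell}$. We verify this last equality in both cases. Write $P_\ell=\Syl_p(I_\ell)$.

(a) Primes with $\epsilon_\rho e_\ell=0$ have no effect and may be discarded. For the others, $I_\ell$ acts on $R_\rho$ through $P_\ell$. Adjoin them in order of decreasing $|P_\ell|$. Then the generators of $M$ with $J\ne\emptyset$ lie in $M_0$, and $(1-e_\ell)\lambda_q$ acts as $1-e_\ell$ for $q\in T$. So if a multiple $r\epsilon s(H)\prod_{q\in T}\lambda_q$ of the remaining generator is fixed by $I_\ell$, then so is $r\epsilon s(H)$. It therefore suffices to show that
\[
(\epsilon s(H)R)^{I_\ell}=\epsilon s(HI_\ell)R .
\]
This is clear if $p\nmid d$, or $a=1$, or $P_\ell\subseteq H$. Otherwise $P_\ell\supseteq I_{p,a-1}$, because $P$ is cyclic and $[I_{p,a-1}:I_{p,a}]\le p$. Then both sides are zero.

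(b) We show inductively that $M$ is free over the group ring of $\prod_{q\in\Sigma\smallsetminus T}P_q$. For $T=\emptyset$ this holds because $M$ is a direct summand of $R$ or, if $p\mid d$, of a lattice induced from $P_p$. Suppose that $M$ is free over $\Z_p[P_\ell\times P']$. Then $M^{I_\ell}=s(I_\ell)M=M_0$, as required. Also $M'$ is an extension of $M/M^{I_\ell}$ by $M^{I_\ell}$, and both are free over $\Z_p[P']$.
\end{proof}

\subsection{Proof of Theorem \ref{orders}}

Write $\|x\|=(R_\rho:xR_\rho)$. For every prime $\ell$ and $a\ge1$ we claim that
\begin{equation}\label{residue}
|\Syl_p((\oo/\ell^a)^\times)_\rho|=\|\ell^a\pi_\ell\| .
\end{equation}
For $\ell\ne p$ this holds because the Sylow subgroup is $\Z_p[G/I_\ell]/(\ell-\sigma_\ell)$. For $\ell=p$ let $\mathfrak P$ be the radical of $p\oo$. The filtrations $1+\mathfrak P^i$ and $\mathfrak P^i$ have the same graded pieces, so the left side is $|(\oo/p^a)_\rho|/|(\oo/\mathfrak P)_\rho|$. Since $\oo/\mathfrak P\simeq\F_p[G/I_p]$, this equals $\|p^a\pi_p\|$.

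Take $M=p^2md$. The logarithm maps $V(M)$ isomorphically onto $M\oo_p=M\UU(M)\fg$, and $c_\rho(M)=1$ by Proposition \ref{index}. Both $V(M)_\rho$ and $C=(C_d\otimes\Z_p)_\rho$ are torsion-free of finite index in $V_\rho$. By \eqref{residue} and Corollary \ref{Cd},
\begin{align*}
[V_\rho:C]&=[V_\rho:V(M)_\rho]\cdot(\log_pV(M)_\rho:\log_pC)\\
&=\Big\|\frac Md\prod_{\ell\in\Sigma}\pi_\ell\Big\|\cdot\Big\|\frac dM\,\theta\prod_{\ell\in\Sigma}\pi_\ell^{-1}\Big\|\cdot c_\rho(d)=\|\theta\|\,c_\rho(d).
\end{align*}
By \eqref{cft} and Proposition \ref{emc},
\[
[V_\rho:(E_d^+\otimes\Z_p)_\rho]\cdot|\Syl_p(\Cl^+(d))_\rho|=\|\theta\| .
\]
Dividing gives the formula, and Proposition \ref{index} gives the rest.\qed

\section{Cofactors and Fitting Ideals for Ray Class Groups}

Adjoining a redundant generator to a presentation does not change the span of the cofactors. So, exactly as for Fitting ideals, this span depends only on the module, and it commutes with $\otimes\,\Z_p$. We may therefore work one prime at a time.

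\subsection{A Product Formula}

For $\ell\in S$, a \emph{hull} of $V_\ell$ is an exact sequence
\[
0\to V_\ell\to\YY_\ell\to W_\ell\to0,
\]
where $W_\ell$ is a lattice and $\YY_\ell$ has a free resolution of length one. We equip it with a volume form $\omega_\ell$ and a map $\iota_\ell:\YY_\ell\to Y$ extending the reciprocity map. Hulls always exist: write $V_\ell=R^a/A$, embed $A$ in a free module with torsion-free cokernel, and push out. The map $\iota_\ell$ exists because $\Ext^1_R(W_\ell,Y)=0$. The composite $\partial\iota_\ell$ defines an element $\partial_\ell\in W_\ell^*$.

The module $\Q_p\otimes W_\ell$ is free over $\Q_p[G]$, say of rank $r_\ell$. For a wedge product $\xi$ of $r_\ell$ elements of $W_\ell^*$, define $c(\xi)$ as follows. If $\ell\ne p$, then $c(\xi)\in\Q_p[G]$ is given by $\xi=c(\xi)\omega_\ell$. If $\ell=p$, then $c(\xi)\in\Q_p\otimes V_p=k_p$ is given by
\[
f\wedge\xi=f(c(\xi))\,\omega_p\qquad(f\in\YY_p^*).
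\]
Let $\LL_\ell$ be the $R$-span of all the $c(\xi)$. Let $\LL'_\ell$ be the span of those for which $\partial_\ell$ is one of the factors of $\xi$.

\begin{proposition}\label{product}
For all $k$, $d$, $p$ and any choice of hulls,
\[
\Cof_d\otimes\Z_p=\theta\Big(\II\prod_{\ell\in S}\LL_\ell+\sum_{\ell\in S}\LL'_\ell\prod_{q\in S,\ q\ne\ell}\LL_q\Big).
\]
\end{proposition}

\begin{proof}
We first find a presentation of $\Sel_d\otimes\Z_p$. Two-term complexes are placed in degrees $0$ and $1$. The groups $k_d^+$ and $I(d)$ are free abelian, so $\Sel_d$ is $H^0$ of the derived $\Z$-dual of $[k_d^+\to I(d)]$. Let $J$ be the id\`ele group of $k$, and $U$ the group of unit id\`eles that are $1$ modulo $d$ and positive at infinity. We have quasi-isomorphisms
\[
[k_d^+\to I(d)]\to[k^\times\to J/U]\leftarrow[k^\times\times U\to J]\to[U\to J/k^\times].
\]
By \eqref{cft}, the last complex tensored with $\Z_p$ maps quasi-isomorphically to $[V\to\XX]$. Since $Y/\XX=\II$ is a lattice, replacing $\XX$ by $Y$ does not change $H^0$ of the derived $\Z_p$-dual.

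Let $0\to R^h\to R^{h+1}\to Y\to0$ be the resolution underlying Proposition \ref{emc}. Put $\YY=\bigoplus\YY_\ell$, $W=\bigoplus W_\ell$ and $B=\YY\times_YR^{h+1}$. Then we have quasi-isomorphisms
\begin{equation}\label{complex}
[V\to Y]\to[\YY\to Y\oplus W]\leftarrow[B\to R^{h+1}\oplus W].
\end{equation}
The kernel in the last complex is $E_d^+\otimes\Z_p$, so $B$ is a lattice. It is also an extension of $\YY$ by $R^h$. Hence it is free, of rank $N=h+1+\sum r_\ell$, and
\[
\Sel_d\otimes\Z_p=\coker(A\to B^*),\qquad A=(R^{h+1})^*\oplus\bigoplus_\ell W_\ell^* .
\]

For the rest of the proof, wedge products are taken over $(1-e_G)\Q_p[G]$. Over this ring $A$ becomes free of rank $N$. The element $\psi=(\partial,(-\partial_\ell)_\ell)$ becomes part of a basis, and it maps to zero in $B^*$. So the cofactor of $a_1,\dots,a_{N-1}\in A$ depends only, and linearly, on $\psi\wedge a_1\wedge\dots\wedge a_{N-1}$.

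We may take each $a_i$ in one summand of $A$. Then the wedge vanishes unless one summand supplies one element fewer than its rank and all the others supply exactly their rank. In that case only the component of $\psi$ in the deficient summand matters. Let $\eta$ be a basis of $\bigwedge^{h+1}(R^{h+1})^*$, and note that $\partial\wedge\bigwedge^h(R^{h+1})^*=\II\eta$. Thus our wedges span the same module as the elements
\[
x\,\eta\wedge\xi,\qquad\xi=\bigwedge_{\ell\in S}\xi_\ell,\quad x\in R,
\]
in which either $x\in\II$ or some $\xi_\ell$ has the factor $\partial_\ell$. It remains to show that $\eta\wedge\xi$ corresponds to $\theta\prod c(\xi_\ell)$, up to a unit of $R$.

Let $\eta'$ be the wedge product of $h$ functionals on $\Q_p[G]^{h+1}$ that restrict to a basis of $(R^h)^*$. Up to a unit, $\eta=\omega\wedge\eta'=\theta\,\partial\wedge\eta'$. As $\partial_\ell\wedge\xi=0$, we get $\eta\wedge\xi=\theta\,\psi\wedge\eta'\wedge\xi$. The extension $0\to R^h\to B\to\YY\to0$ shows that $\eta'\wedge\bigwedge\omega_\ell$ comes from an $R$-basis of $\bigwedge^NB^*$. Any $z\in B^*$ is the sum of a functional $f$ on $\Q_p\otimes\YY$ and a combination of the factors of $\eta'$. These factors vanish on $E_d^+$, so $z$ and $f$ agree there. Now
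\[
z\wedge\theta\,\eta'\wedge\xi=\pm\theta\,\eta'\wedge f\wedge\xi=\pm f\Big(\theta\prod c(\xi_\ell)\Big)\,\eta'\wedge\bigwedge\omega_\ell .
\]
Since $\theta\prod c(\xi_\ell)$ lies in $(1-e_G)k_p=\Q_p\otimes E$, we may replace $f$ by $z$ on the right. This is the claim.
\end{proof}

\subsection{The Modules $\LL_\ell$ and $\LL'_\ell$}

We first construct a hull of the full unit group $V_\ell(1)$. Let $K$ be a completion of $k$ above $\ell$, with group $G_\ell\subseteq G$. For $\ell=p$ we take the completion given by the fixed embedding. Put $\YY_\ell=R\otimes_{\Z_p[G_\ell]}Y_K$, and let $\iota_\ell$ be induced by the map of Galois groups. Then $\partial_\ell$ is the local map $\partial$.

Let $\nu:\YY_\ell\to e_\ell R$ correspond to the crossed homomorphism that vanishes on inertia and sends Frobenius to $e_\ell$. On the pro-$p$ completion of $K^\times$ it is a non-zero multiple of the valuation. So $\ker\partial\cap\ker\nu=V_\ell(1)$, and $W_\ell=\YY_\ell/V_\ell(1)$ is a lattice with $r_\ell=1$.

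An element of $W_\ell^*$ is a crossed homomorphism to $R$ that vanishes on the inertia group of $K$. Since $H^1(I_\ell,R)=0$, it vanishes on the whole inertia group after subtraction of a multiple of $\partial$. It then has values in $s(I_\ell)R$, and so is a multiple of $|I_\ell|\nu$. Put $w=(1-e_\ell)\partial+\sigma_\ell\nu$. From $e_\ell\partial=(\sigma_\ell-1)\nu$ we obtain
\begin{equation}\label{Wdual}
\partial_\ell=\lambda_\ell w,\qquad W_\ell^*=\big(R\lambda_\ell+R\,s(I_\ell)\big)w .
\end{equation}

\begin{lemma}\label{away}
If $\ell\ne p$, then $t_\ell\pi_\ell w$ is a volume form on $\YY_\ell$.
\end{lemma}

\begin{proof}
Decompose by the idempotent $e_{\ell,1}\in R$. On the $(1-e_{\ell,1})$-part, $\partial$ is an isomorphism onto $(1-e_{\ell,1})R$ and $\nu=0$. The $e_{\ell,1}$-part is computed from the tame Galois group $\langle\sigma,\tau\mid\sigma\tau=\tau^\ell\sigma\rangle$, and $\tau^{\ell-1}$ acts trivially on it. So it has generators $y_\sigma,y_\tau$ and the single relation
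\[
(1-\tau)y_\sigma+\big(\sigma-1-(\ell-1)e_\ell\big)y_\tau=0 .
\]
Hence $\partial-(\ell-1)\nu=(1-\ell\sigma_\ell^{-1}e_\ell)w$ is a volume form on both parts. Finally,
\[
t_\ell\pi_\ell=(1-\ell\sigma_\ell^{-1}e_\ell)\big(1-(1-\ell^{-1})e_\ell\big).
\]
The second factor lies in $R$, because $|\Syl_p(I_\ell)|$ divides $\ell-1$. It is a unit because its character values are.
\end{proof}

Put $\fg'=\prod_{\ell\in S,\,\ell\ne p}t_\ell\cdot\fg$. The next lemma is an explicit form of the local epsilon conjecture for $\Z_p(1)$. The use of Coleman's map in a two-variable tower is an idea of Kato; see \cite{Venjakob}.

\begin{lemma}\label{coleman}
There is a volume form $\omega_p$ on $\YY_p$ for which $c(w)=\pi_p^{-1}\fg'$, where $c$ is extended by linearity.
\end{lemma}

\begin{proof}
Any volume form satisfies $\omega_p(u,y)=\phi(u)w(y)$ for $u\in V_p(1)$, where $\phi$ is a linear map to $\Q_p[G]$. The element $c(w)$ is characterized by $\phi(c(w))=1$. So we must arrange that $\phi(u)\fg'=\pi_p\log_pu$.

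Let $m'$ be the prime-to-$p$ part of $m$. Let $F$ run through the layers of the unramified $\Z_p$-extension $F_\infty$ of $F_0=\Q_p(\zeta_{m'})$, with Frobenius $\Fr$. Choose a trace-compatible system $b=(b_F)$ of generators of normal integral bases. Put $L=F_\infty(\mu_{p^\infty})\supset K$ and $\Lambda=\Z_p[[\Gal(L/\Q_p)]]$.

We recall Coleman's theory \cite{Coleman1,Coleman2,Greither}. A norm-compatible system $u=(u_a)$ of principal units in the fields $F(\zeta_{p^a})$ has a power series $f\in\oo_F[[T]]^\times$ with $(\Fr^{-a}f)(\zeta_{p^a}-1)=u_a$ for $a\ge1$. The norm of $u_1$ to $F$ is $f(0)^{1-\Fr^{-1}}$. The equation
\begin{equation}\label{col}
\log f(T)-p^{-1}\log(\Fr f)\big((1+T)^p-1\big)=\Col(u)\cdot b_F(1+T)
\end{equation}
defines an equivariant map $\Col$ into $\Z_p[[\Gal(F(\mu_{p^\infty})/\Q_p)]]$, with kernel and cokernel isomorphic to $\Z_p(1)$.

In the limit over $F$ the valuations disappear, so the limit of the principal units is $\GG_L^{ab}(p)$. We get $\Col:\GG_L^{ab}(p)\to\Lambda$, with procyclic kernel and cokernel on which the Galois action is cyclotomic. Since $\Lambda$ has dimension three, these two modules and $\Z_p$ vanish at every prime of height one. At such a prime, \eqref{translation} shows that $Y_L$ is free with a basis $u,y$ such that $u\in\ker\partial$ and $\Col(u)=\partial y=1$. A volume form takes a unit value on a basis. Hence $Y_L$ has a volume form satisfying
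\[
\omega_L(u,y)=\Col(u)\,\partial y\qquad(u\in\GG_L^{ab}(p),\ y\in Y_L).
\]
Specializing $\omega_L$ defines $\phi$ at every finite layer, compatibly with norms. By \eqref{Wdual}, $\phi(u)=\lambda_p\Col(u)$ for universal norms $u$.

For a character $\chi$ of a finite layer, of conductor $p^a$, put $g_\chi=(\Fr^{-a}(b)\,\zeta_{p^a}|\chi)$. This resolvent is computed in $F(\zeta_{p^a})$ for any large enough $F$. We claim that
\begin{equation}\label{interp}
\chi(\phi(u))\,g_\chi=\chi(\pi_p)\,(\log_pu|\chi)
\end{equation}
for all principal units $u$ of the layer.

First let $u$ be a universal norm. If $a\ge1$, apply $\Fr^{-a}$ to \eqref{col} and put $T=\zeta_{p^a}-1$. The second term on the left lies in $F(\zeta_{p^{a-1}})$ and has resolvent zero, which gives \eqref{interp}. If $a=0$, put $T=0$ and apply $1-\Fr^{-1}$, which again gives \eqref{interp}. For $\chi\ne1$ we have $\chi(\lambda_p)\ne0$, and $\chi(\Col(u))\ne0$ for some $u$ because $\chi$ is not the cyclotomic character. The $\chi$-eigenspace of the units has dimension one, so \eqref{interp} holds for all $u$.

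For $\chi=1$, take a norm-compatible system $(u_F)$ of principal units in the unramified tower. Both $(\phi(u_F)b_F)$ and $((1-p^{-1}\Fr)\log_pu_F)$ lie in $\varprojlim\oo_F=\Z_p[[\Gal(F_\infty/\Q_p)]]\,b$. They agree at all non-trivial characters of finite order, so they are equal. Norms are surjective on principal units in this tower. Hence \eqref{interp} holds for $\Q_p$, and so for $\chi=1$ at every layer.

It remains to identify the $g_\chi$. For $x\in\Z[\zeta_{m'}]\otimes\Z_p$ define $\fh(x)\in k_p$ by
\[
(\fh(x)|\chi)=(\Fr^{-a}(x)\,\zeta_{p^a}|\chi),\qquad a=v_p(f_\chi),
\]
where the right side is computed in $\Q(\zeta_{m'p^a})$. Place $b_{F_0}$ at the chosen prime, with zero at the others. Then \eqref{interp} says that $\phi(u)\fh(b_{F_0})=\pi_p\log_pu$. The map $\fh$ is linear over $\Z_p[(\Z/m')^\times]$. Its domain is generated over this ring by $b_{F_0}$, and also by the $\zeta_n$ for which $n\mid m'$ and $n$ has the same prime factors as $m'$. For such $n$ we have $\Fr^{-a}(\zeta_n)\zeta_{p^a}=\tau_n(\zeta_{np^a})$, where $\tau_n$ is the automorphism given by $n\in\Z_p^\times\subset\widehat\Z^\times$. The formula for imprimitive Gauss sums gives
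\[
\fh(\zeta_n)=\frac{m'}{n}\,\tau_n\prod_{\ell\mid m'}\varepsilon_{\ell,v_\ell(n)}t_\ell\cdot\fg .
\]
These elements span $R\fg'$, since $t_\ell\in R^\times$ for unramified $\ell$. So $\fh(b_{F_0})$ is a unit multiple of $\fg'$, and rescaling $\omega_p$ finishes the proof.
\end{proof}

For any prime $\ell$ let $\UU_\ell=\sum_{a\ge0}R\,|I_{\ell,a}|\,x_{\ell,a}$. Let $\UU'_\ell$ be the part of this sum over those $a$ for which $\ell^a$ is admissible at $\ell$. For $\ell\in S$ put
\[
\kappa_\ell=\begin{cases}(t_\ell\pi_\ell)^{-1}&\ell\ne p,\ \ell\nmid d,\\ t_\ell^{-1}&\ell\ne p,\ \ell\mid d,\end{cases}
\qquad
\kappa_p=\begin{cases}\pi_p^{-1}\fg'&p\nmid d,\\ d\,\fg'&p\mid d.\end{cases}
\]

\begin{proposition}\label{local}
Suppose that $p$ is odd or that $(*)$ holds. Then for each $\ell\in S$ there is a hull of $V_\ell$ with
\[
\LL_\ell=\UU_\ell\,\kappa_\ell,\qquad\LL'_\ell+\II\LL_\ell=(\UU'_\ell+\II\UU_\ell)\,\kappa_\ell .
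\]
\end{proposition}

\begin{proof}
If $\ell\nmid d$, then $\UU_\ell=R\lambda_\ell+Rs(I_\ell)$ and $\UU'_\ell=R\lambda_\ell$. The claim follows from \eqref{Wdual} and Lemmas \ref{away} and \ref{coleman}.

If $\ell\mid d$ and $\ell\ne p$, then $V_\ell=0$. The zero hull has $\LL_\ell=R$ and $\LL'_\ell=0$. On the other side, $\UU_\ell=Rt_\ell$ and $\UU'_\ell\subseteq(1-e_{\ell,1})\UU_\ell\subseteq\II\UU_\ell$.

If $\ell=p=2$ and $v_2(d)=1$, then $2$ is unramified by $(*)$. So $V_2=V_2(1)$, $\UU_2=R$ and $\UU'_2=0$. The hull of Lemma \ref{coleman} works, because $d\pi_2\in R^\times$ and $\lambda_2\in\II$.

In the remaining case $\ell=p$ divides $d$, the logarithm identifies $V_p$ with $d\oo_p$, and $Z=I_{p,1}$ is cyclic. Say $Z=\langle\tau\rangle$ has order $p^r$. Proposition \ref{logs} and Lemma \ref{structure}, applied to the modulus $pmd$, give
\begin{equation}\label{wildunits}
V_p=d\,t_p\bigoplus_{a\ge1}\varepsilon_{p,a}s(I_{p,a})R\,\fg'=\UU_p\kappa_p .
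\end{equation}
The non-zero $\varepsilon_{p,a}$ are the primitive idempotents of $\Q[Z]$. For $0\le i\le r$ let $\Phi_i$ be the $p^i$-th cyclotomic polynomial evaluated at $\tau$, and let $\Psi_i=\prod_{h\ne i}\Phi_h$. Then \eqref{wildunits} reads $V_p=\bigoplus_iV^{(i)}$ with $V^{(i)}\simeq R/\Phi_iR\simeq\Psi_iR$.

Take $\YY_p$ free with basis $\mathbf e_0,\dots,\mathbf e_r$ and dual basis $\mathbf e_i^*$, and identify $V^{(i)}$ with $R\Psi_i\mathbf e_i$. Then $W_p=\bigoplus R/\Psi_iR$ is a lattice with $r_p=r$, and $W_p^*=\bigoplus R\Phi_i\mathbf e_i^*$. Since $c(\bigwedge_{h\ne i}\Phi_h\mathbf e_h^*)=\pm\Psi_i\mathbf e_i$, we get $\LL_p=V_p$, as claimed.

Write $\partial_p=\sum b_i\Phi_i\mathbf e_i^*$. Then $\LL'_p$ is spanned by elements $b_i\Psi_h\mathbf e_h\pm b_h\Psi_i\mathbf e_i$, one for each pair $i<h$. For $i\ge1$ we have $b_i\in\II$, because $\partial_p$ has values in $\II$ and $\Phi_i\equiv p\bmod\II$. Hence
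\[
\LL'_p+\II V_p=b_0\bigoplus_{i\ge1}V^{(i)}+\II V_p .
\]
To find $b_0$, note that $u=s(Z)\mathbf e_0$ generates $V_p^Z$, the group of semi-local units of $k^Z$ congruent to $1$ modulo $d$. Let $g\in\GG_{k^Z}$ represent the image of $u$ under the reciprocity map of $k^Z$. The element $s(Z)y_g$ is the transfer of $g$, which is the image of $u$ in $\XX$. So we may take $\iota_p(\mathbf e_0)=y_g$. If $g|_k=\tau^e$ with $e\ge1$, we may then take $b_0=1+\tau+\dots+\tau^{e-1}$.

Since $p$ is tame in $k^Z$, the norm maps $V_p^Z$ onto $1+d\Z_p$. Therefore $\tau^e$ generates $I_{p,v_p(d)}$. If this group is $Z$, we can choose $e$ prime to $p$, and $b_0$ is a unit. In that case $\UU'_p\kappa_p=\bigoplus_{i\ge1}V^{(i)}$. Otherwise $p\mid e$, so $b_0V^{(i)}\subseteq\II V^{(i)}$ for $i\ge1$, and in that case $\UU'_p=0$. The second equality holds in both cases.
\end{proof}

\subsection{Proofs of Theorem \ref{cofactors} and Corollary \ref{tame}}

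\begin{proof}[Proof of Theorem \ref{cofactors}]
Let $p$ be as in Proposition \ref{local}. By \eqref{beta}, the $R$-span of the $j(n)\beta_{n,d}$ with $n$ admissible is $\sum_\ell\UU'_\ell\prod_{q\ne\ell}\UU_q$, where $\ell$ and $q$ run over all primes. For $\ell\notin S$ we have $\UU_\ell=R$ and $\UU'_\ell=(1-\sigma_\ell^{-1})R$, and these last ideals add up to $\II$. So the span is
\[
\mathscr A=\II\prod_{\ell\in S}\UU_\ell+\sum_{\ell\in S}\UU'_\ell\prod_{q\in S,\ q\ne\ell}\UU_q .
\]
By Propositions \ref{product} and \ref{local},
\[
\Cof_d\otimes\Z_p=\theta\,\mathscr A\prod_{\ell\in S}\kappa_\ell=d\,\theta\prod_{\ell\in\Sigma}\pi_\ell^{-1}\cdot\mathscr A\,\fg .
\]
By Proposition \ref{logs} this is the $R$-span of the $\gamma_{n,d}$ with $n$ admissible. Letting $p$ vary proves the first equality. The second follows, because the determinants $\det(x,a_1,\dots,a_{N-1})$ generate the first Fitting ideal.
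\end{proof}

\begin{proof}[Proof of Corollary \ref{tame}]
If $p=2$ then $m$ is odd, so Proposition \ref{local} applies. For $\ell\in\Sigma$ we have $p\nmid|I_\ell|$, and so $\UU_\ell=R$. Also $I_{p,1}=1$. Hence all the $W_\ell$ constructed above are free, and the last complex in \eqref{complex} is given by a square matrix. The $\rho$-part of its cokernel is $\Syl_p(\Cl^+(d))_\rho\oplus R_\rho$, and its transpose presents $\Sel_d\otimes\Z_p$. Therefore
\[
\Fitt^0\big(\Syl_p(\Cl^+(d))_\rho\big)=\Fitt^1\big((\Sel_d\otimes\Z_p)_\rho\big).
\]
By Lemma \ref{structure}, $\UU(d)=tR=\prod\UU_\ell$. So $(\Cof_d\otimes\Z_p)_\rho=(C_d\otimes\Z_p)_\rho$, and this module is free over $R_\rho$ on one generator $\delta$. Put $\mathcal E=(E_d^+\otimes\Z_p)_\rho$. The displayed ideal is then $\{\alpha(\delta):\alpha\in\mathcal E^*\}$. Since $\mathcal E$ is a lattice,
\[
(\mathcal E/R_\rho\delta)^\vee\simeq\Ext^1_R(\mathcal E/R_\rho\delta,R)\simeq R_\rho/\{\alpha(\delta):\alpha\in\mathcal E^*\}.\qedhere
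\]
\end{proof}

We close with three examples that mark the limits of these statements.

\begin{remark}\label{exindex}
The factor $c_\rho(d)$ can exceed $1$. Choose primes $\ell_1,\ell_2,\ell_3$ with $\ell_i\equiv1\bmod28\ell_1\cdots\ell_{i-1}$. Let $k$ be the compositum of $\Q(\sqrt{\ell_1\ell_3},\sqrt{\ell_2\ell_3})$ with the cubic field of conductor $7$, and take $p=2$, $d=1$. Then $R_\rho=\Z_2[\zeta_3][P]$, the $I_{\ell_i}$ are the three subgroups of order two, and we may take $\sigma_{\ell_i}=1$. By Lemma \ref{structure}, $\UU(1)_\rho$ is spanned by $s(P)$ and by twice the idempotents of the three non-trivial characters of $P$. Its index in the maximal order is $4^5$, while that of $R_\rho$ is $4^4$. So $c_\rho(1)=4$.
\end{remark}

\begin{remark}\label{exwild}
Whenever $p$ is odd and wildly ramified, the conclusion of Corollary \ref{tame} fails for every $\rho$ and suitable multiples $d$ of $m$. Take a prime $\ell\equiv1\bmod pm$ and $d=m\ell p^a$. The finite module $\XX_\rho$ is independent of $a$. It contains $V_\ell(1)_\rho\ne0$, so $\epsilon_\rho\theta$ lies in the maximal ideal $\mathfrak m$ of $R_\rho$. For large $a$ the map $V_\rho\to\XX_\rho$ is zero. Then $\Syl_p(\Cl^+(d))_\rho=\XX_\rho$ has Fitting ideal $\theta R_\rho$. By \eqref{cft}, Corollary \ref{Cd} and \eqref{wildunits},
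\[
\Syl_p(E_d^+/C_d)_\rho\simeq V_\rho/\theta V_\rho\simeq\bigoplus_{i=0}^rR_\rho/(\Phi_i,\theta),\qquad r\ge1 .
\]
This module is self-dual, because $(R/\Phi_iR)^*\simeq R/\Phi_iR$. Since $\prod\Phi_i=0$, its Fitting ideal $\prod(\Phi_i,\theta)$ lies in $\theta\mathfrak m$. So the two modules have the same order and different Fitting ideals.
\end{remark}

\begin{remark}\label{exdyadic}
Theorem \ref{cofactors} needs some condition at $2$. Let $k$ be the compositum of $\Q(\sqrt2)$ with the cubic field of conductor $31$, in which $2$ splits. Take $p=d=2$ and write $P=\langle\tau\rangle$. Then $V_2\simeq R/(2,\tau-1)\oplus2\sqrt2\,\oo_2$. The first summand is the torsion submodule of $R^2/R(1-\tau,1+\tau)$, and this hull has $W^*=(R+Re_2)\omega$. The second is isomorphic to $R/\Phi_0R\oplus R/\Phi_1R$, and has the hull used in Proposition \ref{local}. The direct sum of the two hulls gives
\[
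\LL_2=(R+Re_2)\cdot2\sqrt2\,\oo_2=2\sqrt2\,\oo_2,\qquad\text{whereas}\qquad\UU_2\kappa_2=2\oo_2 .
\]
By Proposition \ref{product}, $(\Cof_2\otimes\Z_2)_\rho$ has index $4$ in the $R_\rho$-span of the $\gamma_{n,2}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{All} T.~All, \emph{Gauss sums, Stickelberger's theorem and the Gras conjecture for ray class groups}, arXiv:1502.01578.

\bibitem{AK} M.~Atsuta and T.~Kataoka, \emph{On the minus component of the equivariant Tamagawa number conjecture for $\mathbb G_m$}, arXiv:2112.04783.

\bibitem{BN} J.-R.~Belliard and T.~Nguyen Quang Do, \emph{Formules de classes pour les corps ab\'eliens r\'eels}, Ann. Inst. Fourier 51 (2001), 903--937.

\bibitem{Brumer} A.~Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967), 121--124.

\bibitem{BKS} D.~Burns, M.~Kurihara and T.~Sano, \emph{On zeta elements for $\mathbb G_m$}, Doc. Math. 21 (2016), 555--626.

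\bibitem{Coleman1} R.~Coleman, \emph{Division values in local fields}, Invent. Math. 53 (1979), 91--116.

\bibitem{Coleman2} R.~Coleman, \emph{Local units modulo circular units}, Proc. Amer. Math. Soc. 89 (1983), 1--7.

\bibitem{CG} P.~Cornacchia and C.~Greither, \emph{Fitting ideals of class groups of real fields with prime power conductor}, J. Number Theory 73 (1998), 459--471.

\bibitem{DK} S.~Dasgupta and M.~Kakde, \emph{On the Brumer--Stark conjecture}, Ann. of Math. 197 (2023), 289--388.

\bibitem{FW} B.~Ferrero and L.~Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. 109 (1979), 377--395.

\bibitem{Gras} G.~Gras, \emph{Classes d'id\'eaux des corps ab\'eliens et nombres de Bernoulli g\'en\'eralis\'es}, Ann. Inst. Fourier 27 (1977), 1--66.

\bibitem{Greenberg} R.~Greenberg, \emph{On $p$-adic $L$-functions and cyclotomic fields II}, Nagoya Math. J. 67 (1977), 139--158.

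\bibitem{Greither} C.~Greither, \emph{Class groups of abelian fields, and the main conjecture}, Ann. Inst. Fourier 42 (1992), 449--499.

\bibitem{Greither2} C.~Greither, \emph{Determining Fitting ideals of minus class groups via the equivariant Tamagawa number conjecture}, Compos. Math. 143 (2007), 1399--1426.

\bibitem{Kuzmin} L.~V.~Kuz'min, \emph{On formulae for the class number of real abelian fields}, Izv. Math. 60 (1996), 695--761.

\bibitem{Leopoldt} H.-W.~Leopoldt, \emph{\"Uber die Hauptordnung der ganzen Elemente eines abelschen Zahlk\"orpers}, J. Reine Angew. Math. 201 (1959), 119--149.

\bibitem{Lettl} G.~Lettl, \emph{The ring of integers of an abelian number field}, J. Reine Angew. Math. 404 (1990), 162--170.

\bibitem{MW} B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of $\Q$}, Invent. Math. 76 (1984), 179--330.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

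\bibitem{RW1} J.~Ritter and A.~Weiss, \emph{A Tate sequence for global units}, Compositio Math. 102 (1996), 147--178.

\bibitem{RW2} J.~Ritter and A.~Weiss, \emph{Toward equivariant Iwasawa theory}, Manuscripta Math. 109 (2002), 131--146.

\bibitem{Schmidt} C.-G.~Schmidt, \emph{Stickelbergerideale und Kreiseinheiten zu Klassenk\"orpern abelscher Zahlk\"orper}, J. Reine Angew. Math. 353 (1984), 14--54.

\bibitem{Sinnott} W.~Sinnott, \emph{On the Stickelberger ideal and the circular units of an abelian field}, Invent. Math. 62 (1980), 181--234.

\bibitem{Taleb} R.~Taleb, \emph{An equivariant main conjecture in Iwasawa theory and the Coates--Sinnott conjecture}, Doc. Math. 18 (2013), 749--783.

\bibitem{Venjakob} O.~Venjakob, \emph{On Kato's local $\epsilon$-isomorphism conjecture for rank-one Iwasawa modules}, Algebra Number Theory 7 (2013), 2369--2416.

\bibitem{Washington} L.~Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

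\bibitem{Wiles} A.~Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. 131 (1990), 493--540.

\end{thebibliography}

\end{document}
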